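\documentclass[a4paper,11pt,leqno]{article}

\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{rem}[defin]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[defin]{Theorem}
\newtheorem{prop}[defin]{Proposition}
\newtheorem{lemma}[defin]{Lemma}
\numberwithin{equation}{section}

\newcommand{\mc}{\mathcal}
\newcommand{\veps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\s}{\sigma}
\newcommand{\g}{\gamma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\wsto}{\stackrel{*}{\rightharpoonup}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\renewcommand{\d}{\partial}

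\title{\textsc{\Large\textbf{A short proof of the fast rotation limit for density-dependent incompressible fluids in two space dimensions}}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\subsubsection*{Abstract}
{\footnotesize We give a short proof of the results of Fanelli and Gallagher on the low Rossby number limit of the two-dimensional non-homogeneous Navier-Stokes equations, for ill-prepared data and with vacuum allowed. For a non-constant reference density $\rho_0$, the convective term is handled by one pointwise identity and one estimate, which has an explicit rate. We use no paradifferential calculus, no commutator estimate and no cut-off near the critical points of $\rho_0$. One clause of the original statement needs a correction: the Lagrange multiplier in the limit equation extends to a distribution across non-degenerate critical points, but an example shows that it need not do so across flat ones. The limit equation holds on the whole domain in all cases.}

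\paragraph*{2020 Mathematics Subject Classification:}{\small 35Q35 (primary); 35B25, 76U05, 35Q86 (secondary).}

\paragraph*{Keywords:}{\small Navier-Stokes-Coriolis system; variable density; vacuum; low Rossby number; compensated compactness.}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\Omega$ be the plane $\R^2$ or the torus $\T^2=(\R/2\pi\mathbb Z)^2$. We are interested in the behaviour, as $\veps\in\,]0,1]$ tends to $0$, of solutions to
\begin{equation}\label{eq:NSC}
\left\{\begin{array}{l}
\d_t\rho+\div(\rho u)=0\\[1ex]
\d_t(\rho u)+\div(\rho u\otimes u)+\dfrac1\veps\nabla\Pi+\dfrac1\veps\rho u^\perp-\nu\Delta u=0\\[1ex]
\div u=0\,.
\end{array}\right.
\end{equation}
Here $\rho\geq0$, $u$ and $\Pi$ are the density, velocity and pressure of a fluid with viscosity $\nu>0$, observed in a rotating frame with Rossby number $\veps$. We write $v^\perp=(-v^2,v^1)$, $\nabla^\perp=(-\d_2,\d_1)$ and $\curl v=\d_1v^2-\d_2v^1$.

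For homogeneous fluids, the theory of this limit is presented in the book \cite{CDGG}. When the singular operator has variable coefficients, the usual tool is the local method of Lions and Masmoudi \cite{LM}. It was brought to rotating fluids by Gallagher and Saint-Raymond \cite{GSR}; see \cite{FGGN} for compressible flows. System \eqref{eq:NSC} was first treated by Fanelli and Gallagher \cite{FG}, for initial densities at distance $O(\veps)$ from a profile $\rho_0$. In the \emph{slightly non-homogeneous case} $\rho_0\equiv1$, they found a Navier-Stokes system coupled with a transport equation. Their main result concerns the \emph{fully non-homogeneous case}, where $\nabla\rho_0\neq0$ almost everywhere. There the convective term survives only as a Lagrange multiplier $\rho_0\nabla\Gamma$, and the limit equation is linear.

The proof in \cite{FG} combines a Littlewood-Paley regularization, paraproduct and commutator estimates, and a five-step compensated compactness argument with a cut-off near the critical points of $\rho_0$. Cobb and Fanelli \cite{CF} extended it to magnetohydrodynamics, and replaced several of the paraproduct estimates by a strong convergence property of the densities. Bravin and Fanelli \cite{BF} adapted it to thin domains, and observed that direct compactness suffices when $\rho_0\equiv1$. The inviscid slightly non-homogeneous problem is studied in \cite{Sbaiz}.

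\medbreak
Our proof in the fully non-homogeneous case runs as follows. Put $W_\veps=\rho_0u_\veps$. Up to a gradient, $\div(\rho_0u_\veps\otimes u_\veps)$ is the vector field
$$
\tfrac12|u_\veps|^2\,\nabla\rho_0+(\curl W_\veps)\,u_\veps^\perp\,,
$$
whose scalar product with $\nabla^\perp\rho_0$ is exactly $\curl W_\veps\,\div W_\veps$. By the vorticity equation, this product is, up to small errors, $\veps$ times the time derivative of a square, so it tends to $0$. The limit of the vector field is therefore parallel to $\nabla\rho_0$, and this is the theorem. We divide by $|\nabla\rho_0|$ only once, after the limit has been taken, so the critical points play no role in the estimates.

Two of the ingredients are not new. The bound for $(\rho_\veps-\rho_0)/\veps$ obtained by subtracting the mass equation from the vorticity equation is due to \cite{FG}. The idea of recognizing the time derivative of a square comes from \cite{LM,GSR}, and is used in \cite{FG} too. The simplification lies in Lemma \ref{l:identity}, a closed form of a cancellation that \cite{FG} obtains in a local frame, and in the two estimates of Lemma \ref{l:product} and Proposition \ref{p:key}, which replace all the rest.

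We depart from the wording of \cite{FG} on one substantial point. It is stated there that $\Gamma$ is a distribution on the whole of $\R_+\times\Omega$. We show that this is false for some admissible $\rho_0$. What holds in general is the weak formulation with which the proof in \cite{FG} ends, for all test functions, with $\Gamma\nabla\rho_0$ globally defined. We also prove that $\Gamma$ itself is a global distribution when the critical points of $\rho_0$ are non-degenerate in the usual sense.

\medbreak
Section \ref{s:results} contains the hypotheses and the statements, and Section \ref{s:sing} the uniform estimates. The slightly non-homogeneous case is settled in Section \ref{s:hom}. Section \ref{s:dens}, which is independent of it, deals with the fully non-homogeneous case. The counterexample is in Appendix \ref{app} and is not used in the proofs. Statements of \cite{FG} are quoted from its arXiv version.

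%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Assumptions and results}\label{s:results}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We set $\R_+=[0,+\infty[$ and $L^p_T(X)=L^p([0,T];X(\Omega))$, and we denote Lebesgue measure by $\mu$. Throughout, $T>0$ is arbitrary, $\veps$ is small, and constants $C$ may depend on $T$, $\nu$ and the bounds on the data, but not on $\veps$.

\subsection{The initial data}\label{ss:hyp}

The hypotheses are those of \cite{FG}. The initial densities are
$$
\rho_{0,\veps}=\rho_0+\veps\,r_{0,\veps}\,,\qquad 0\leq\rho_0\leq\rho^*\,,\qquad 0\leq\rho_{0,\veps}\leq2\rho^*\,,
$$
where $\rho_0\in\mc C^2\cap W^{2,\infty}$ and $(r_{0,\veps})_\veps$ is bounded in $L^2\cap L^\infty$. The initial momenta $m_{0,\veps}$ vanish where $\rho_{0,\veps}$ does, and $(|m_{0,\veps}|^2/\rho_{0,\veps})_\veps$ is bounded in $L^1$. We may suppose that
$$
r_{0,\veps}\wsto r_0\quad\mbox{in }L^2\cap L^\infty\qquad\mbox{and}\qquad m_{0,\veps}\wto m_0\quad\mbox{in }L^2\,.
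$$
If $\Omega=\R^2$, we also ask that, for some $\delta>0$, either $\rho_{0,\veps}^{-1}\mathbf 1_{\{\rho_{0,\veps}<\delta\}}$ be bounded in $L^1$, or $(\delta-\rho_{0,\veps})^+$ be bounded in $L^p$ for some $1<p<\infty$. In both cases Chebyshev's inequality gives
\begin{equation}\label{hyp:vacuum}
\mu\bigl(\{\rho_{0,\veps}<\delta/2\}\bigr)\leq C\,.
\end{equation}

\subsection{Finite energy weak solutions}

\begin{defin}\label{d:weak}
A \emph{weak solution} is a pair $(\rho_\veps,u_\veps)$ such that, for all $T$, one has $\rho_\veps\in L^\infty_T(L^\infty)\cap\mc C([0,T];L^1_{\rm loc})$ and $u_\veps\in L^2_T(H^1)$ with $\div u_\veps=0$, and:
\begin{enumerate}[(i)]
\item the mass equation, with datum $\rho_{0,\veps}$, holds against test functions in $\mc D(\R_+\times\Omega)$;
\item the momentum equation, with datum $m_{0,\veps}$, holds against divergence-free test fields in $\mc D(\R_+\times\Omega)$;
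\item for almost every $t>0$,
\begin{equation}\label{est:energy}
\int_\Omega\rho_\veps|u_\veps|^2(t)\,dx+2\nu\int_0^t\|\nabla u_\veps\|_{L^2}^2\,d\tau\leq\int_\Omega\frac{|m_{0,\veps}|^2}{\rho_{0,\veps}}\,dx\,.
\end{equation}
\end{enumerate}
\end{defin}

As in \cite{FG}, such solutions are provided by the construction of Lions \cite[Chapter 2]{Lions}, which the Coriolis term does not affect. The solutions so constructed also satisfy
\begin{equation}\label{est:energy-diff}
\frac{d}{dt}\int_\Omega\rho_\veps|u_\veps|^2\,dx+2\nu\|\nabla u_\veps\|^2_{L^2}\leq0\qquad\mbox{in }\mc D'(]0,+\infty[)\,.
\end{equation}
This inequality is used only in the last paragraph of Subsection \ref{ss:compl}.

We shall need the following standard facts from the theory of DiPerna and Lions \cite{DL}. Let $v\in L^2_T(H^1)$ be divergence-free, and let $a$ be a bounded weak solution of $\d_ta+\div(av)=g$ with datum $a_0$. If $g=0$, then $a(t)$ and $a_0$ are equimeasurable. If $a_0\in L^2$ and $g\in L^1_T(L^2)$, then $\|a\|_{L^\infty_T(L^2)}\leq\|a_0\|_{L^2}+\|g\|_{L^1_T(L^2)}$.

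\subsection{Statement of the results}

Let $(\rho_\veps,u_\veps)_\veps$ be any family of weak solutions with data as above, and put
$$
\s_\veps:=(\rho_\veps-\rho_0)/\veps\,.
$$
Let $\PP$ be the orthogonal projector of $L^2$ onto the closure of $\{\nabla^\perp\phi\,:\,\phi\in\mc D(\Omega)\}$. On $\R^2$ it is the Leray projector; on $\T^2$ it also removes the mean value. We begin with the easier regime, which corresponds to Theorem 2.5 of \cite{FG}.

\begin{thm}\label{t:hom}
Let $\rho_0\equiv1$, and write $r_\veps:=\s_\veps$ and $u_0:=m_0$. There exist $r\in L^\infty(\R_+;L^2\cap L^\infty)$ and $u=\PP u\in L^\infty(\R_+;L^2)\cap L^2_{\rm loc}(\R_+;H^1)$ such that, along a subsequence and for all $T$,
$$
r_\veps\wsto r\quad\mbox{in }L^\infty_T(L^2\cap L^\infty)\,,\qquad u_\veps\wsto u\quad\mbox{in }L^\infty_T(L^2)\cap L^2_T(H^1)\,.
$$
The pair $(r,u)$ is a weak solution of
\begin{equation}\label{eq:hom-lim}
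\d_tr+\div(ru)=0\,,\qquad \d_tu+\PP\bigl(\div(u\otimes u)+ru^\perp\bigr)-\nu\Delta u=0\,,
\end{equation}
with data $(r_0,\PP u_0)$. If $u_0\in H^1$, this solution is unique in the above class, and the whole family converges.
\end{thm}

\begin{rem}
Equation \eqref{eq:hom-lim} is the limit momentum equation of \cite{FG} tested against the fields $\nabla^\perp\phi$, which are the test fields used there. On $\T^2$ the mean of $u_0$ is necessarily lost: for $\rho_\veps\equiv1$, a constant initial velocity rotates at speed $1/\veps$ and tends weakly to $0$. The hypothesis $r_0\in H^{1+\beta}$, made in \cite{FG} for uniqueness, is not needed.
\end{rem}

We come to the main result, which corresponds to Theorem 2.7 of \cite{FG}. Let $Z:=\{\nabla\rho_0=0\}$ be the critical set of $\rho_0$.

\begin{thm}\label{t:dens}
Assume that $\mu(Z)=0$. There exist $\s\in L^\infty_{\rm loc}(\R_+;H^{-2})$ and $u\in L^2_{\rm loc}(\R_+;H^1)$, with $\div u=\div(\rho_0u)=0$, such that, along a subsequence and for all $T$:
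\begin{enumerate}[(a)]
\item $\rho_\veps-\rho_0\wsto0$ in $L^\infty_T(L^2\cap L^\infty)$;
\item $u_\veps\wto u$ in $L^2_T(H^1)$;
\item $\s_\veps\wsto\s$ in $L^\infty_T(H^{-2})$.
\end{enumerate}
Let $\omega:=\curl u$ and $\eta:=\curl(\rho_0u)$. There is a measurable function $\g$, with $\g\nabla\rho_0\in L^\infty_T(L^{4/3})$ for all $T$, such that $\Gamma:=\d_t\g$ satisfies
\begin{equation}\label{eq:dens-lim}
\d_t(\eta-\s)-\nu\Delta\omega+\curl(\rho_0\nabla\Gamma)=0\,,\qquad(\eta-\s)_{|t=0}=\curl m_0-r_0\,,
\end{equation}
in the weak sense. That is, for every $\phi\in\mc D(\R_+\times\Omega)$,
\begin{equation}\label{eq:weak-lim}
-\int_0^\infty\lan\eta-\s,\d_t\phi\ran\,dt-\nu\iint\omega\,\Delta\phi+\bigl\lan\Gamma,\div(\rho_0\nabla^\perp\phi)\bigr\ran=\lan\curl m_0-r_0,\phi(0)\ran\,,
\end{equation}
where the term containing $\Gamma$ is the absolutely convergent integral $-\iint\g\,\nabla\rho_0\cdot\nabla^\perp\d_t\phi$. Moreover:
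\begin{enumerate}[(i)]
\item $\Gamma$ is a distribution on $\R_+\times(\Omega\setminus Z)$. It extends to a distribution on $\R_+\times\Omega$ satisfying \eqref{eq:weak-lim} if, on every compact set $K$,
\begin{equation}\label{hyp:morse}
\min\{1,\operatorname{dist}(x,Z)\}\leq C_K\,|\nabla\rho_0(x)|\,;
\end{equation}
this is the case when the Hessian of $\rho_0$ is invertible at each critical point.
\item If $\Omega=\T^2$ and \eqref{est:energy-diff} holds, then $\s\in L^\infty(\R_+;H^{-2})$.
\end{enumerate}
\end{thm}

\begin{rem}\label{r:hyp}
The hypothesis of \cite{FG} is that $\mu(\{|\nabla\rho_0|\leq\delta\})\to0$ as $\delta\to0$. On $\T^2$ this is equivalent to $\mu(Z)=0$. On $\R^2$ it is never satisfied. Indeed, for any $z$, the function $\rho_0(x)+\delta\sqrt{1+|x-z|^2}$ has a minimum point within distance $1+\rho^*/\delta$ of $z$, and $|\nabla\rho_0|\leq\delta$ at that point. Since $\nabla\rho_0$ is Lipschitz, the set $\{|\nabla\rho_0|\leq2\delta\}$ contains infinitely many disjoint discs of equal radius. So (ii) covers every case in which \cite{FG} asserts a global bound on $\s$, and the case of the plane is a genuine extension. Note also that $H^{-2}$ replaces the spaces $H^{-2-\delta}$ of \cite{FG}.
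\end{rem}

\begin{rem}\label{r:Gamma}
Identity \eqref{eq:weak-lim} is the one reached at the end of Subsection 5.3 of \cite{FG}. The only assertion of their Theorem 2.7 that we do not recover is that $\Gamma$ is a distribution across $Z$ with no further condition on $\rho_0$. That assertion cannot be proved: Proposition \ref{p:example} is a counterexample. The $L^1$ bound invoked in Remark 5.7 of \cite{FG} controls $\Gamma\nabla\rho_0$, but not $\Gamma$.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Study of the singular perturbation}\label{s:sing}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This section applies to both theorems. We use the momentum and the momentum flux
$$
V_\veps:=\rho_\veps u_\veps\,,\qquad S_\veps:=\rho_\veps u_\veps\otimes u_\veps-\nu\nabla u_\veps\,.
$$

\subsection{Uniform bounds}

By equimeasurability, $0\leq\rho_\veps\leq2\rho^*$. We claim that
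\begin{equation}\label{ub}
\|V_\veps\|_{L^\infty(\R_+;L^2)}+\|u_\veps\|_{L^2_T(H^1)}+\|S_\veps\|_{L^1_T(L^2)}\leq C\,.
\end{equation}
In view of \eqref{est:energy} and of the embedding $H^1\subset L^4$, it suffices to bound $u_\veps$ in $L^2_T(L^2)$.

On $\R^2$, property \eqref{hyp:vacuum} passes to $\rho_\veps(t)$. Splitting the plane according to whether $\rho_\veps\geq\delta/2$, and using Ladyzhenskaya's inequality, we get
$$
\|u_\veps\|_{L^2}^2\leq C+C\|u_\veps\|^2_{L^4}\leq C+C\|u_\veps\|_{L^2}\|\nabla u_\veps\|_{L^2}\,,
$$
which is enough. On $\T^2$, the mass $M_\veps=\int\rho_\veps$ is constant in time and bounded away from $0$. The weighted mean $c_\veps(t):=M_\veps^{-1}\int\rho_\veps u_\veps$ is thus bounded. By Poincar\'e's inequality it differs from the ordinary mean of $u_\veps$ by at most $C\|\nabla u_\veps\|_{L^2}$, so that
\begin{equation}\label{est:poincare}
\|u_\veps-c_\veps\|_{H^1}\leq C\|\nabla u_\veps\|_{L^2}\,.
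\end{equation}
This proves \eqref{ub}.

Next, $\rho_\veps-\rho_0$ is transported by $u_\veps$, with source $-u_\veps\cdot\nabla\rho_0$ and datum $\veps r_{0,\veps}$. Hence
\begin{equation}\label{ub:s}
\|\rho_\veps-\rho_0\|_{L^\infty_T(L^2\cap L^\infty)}\leq C\,.
\end{equation}

\subsection{The density fluctuations}

Since $\curl V^\perp=\div V$, the mass equation and the curl of the momentum equation read
\begin{equation}\label{eq:waves}
\veps\,\d_t\s_\veps+\div V_\veps=0\,,\qquad\veps\,\d_t\curl V_\veps+\div V_\veps=-\veps\curl\div S_\veps\,.
\end{equation}
Following \cite{FG}, we subtract them. For almost every $t$ this gives
\begin{equation}\label{eq:slow}
\curl V_\veps(t)-\s_\veps(t)=\curl m_{0,\veps}-r_{0,\veps}-\curl\div\int_0^tS_\veps\,d\tau\,,
\end{equation}
and therefore, by \eqref{ub},
\begin{equation}\label{ub:sigma}
\|\s_\veps\|_{L^\infty_T(H^{-2})}\leq C\,.
\end{equation}

For $0<\kappa\leq1$, let $J_\kappa$ be the convolution with a standard mollifier at scale $\kappa$. For $s\in\R$ and $m\geq0$ one has
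\begin{gather*}
\|J_\kappa f\|_{H^{s+m}}\leq C\kappa^{-m}\|f\|_{H^s}\,,\qquad\|f-J_\kappa f\|_{H^{s-1}}\leq C\kappa\|f\|_{H^s}\,,\\
\|f-J_\kappa f\|_{L^1}\leq C\kappa\|\nabla f\|_{L^1}\,.
\end{gather*}
The next lemma allows us to replace $\rho_\veps$ by $\rho_0$ wherever we need to.

\begin{lemma}\label{l:product}
For almost every $t\leq T$ and all $f,g\in H^1$,
$$
\Bigl|\int_\Omega(\rho_\veps(t)-\rho_0)\,fg\,dx\Bigr|\leq C\veps^{1/3}\,\|f\|_{H^1}\|g\|_{H^1}\,.
$$
In particular, $\|V_\veps-\rho_0u_\veps\|_{L^2_T(H^{-1})}\leq C\veps^{1/3}$.
\end{lemma}

\begin{proof}
The product $h=fg$ satisfies $\|\nabla h\|_{L^1}+\|h\|_{L^2}\leq C\|f\|_{H^1}\|g\|_{H^1}$. The integral is bounded by
$$
\|\rho_\veps-\rho_0\|_{L^\infty}\|h-J_\kappa h\|_{L^1}+\veps\|\s_\veps\|_{H^{-2}}\|J_\kappa h\|_{H^2}\leq C\bigl(\kappa+\veps\kappa^{-2}\bigr)\|f\|_{H^1}\|g\|_{H^1}\,.
$$
Take $\kappa=\veps^{1/3}$.
\end{proof}

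\subsection{Limit points and their constraints}\label{ss:constr}

By \eqref{ub}, \eqref{ub:sigma} and a diagonal extraction, $u_\veps\wto u$ in $L^2_T(H^1)$ and $\s_\veps\wsto\s$ in $L^\infty_T(H^{-2})$ for all $T$, with $\div u=0$. The functions $\rho_\veps-\rho_0=\veps\s_\veps$ tend to $0$ in $\mc D'$, hence weakly-$*$ in $L^\infty_T(L^2\cap L^\infty)$ by \eqref{ub:s}. Lemma \ref{l:product} gives $V_\veps\wto\rho_0u$, so the first equation in \eqref{eq:waves} yields $\div(\rho_0u)=0$. This proves (a), (b), (c) and the constraints in Theorem \ref{t:dens}.

On $\T^2$, constant test fields are allowed in the momentum equation. They give
\begin{equation}\label{eq:mean}
\veps\,c_\veps'+c_\veps^\perp=0\,,\qquad\mbox{and in the limit}\qquad\int_{\T^2}\rho_0u\,dx=0\,.
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The slightly non-homogeneous case}\label{s:hom}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

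Here $\rho_0\equiv1$, and we prove Theorem \ref{t:hom}. As in \cite{BF}, convergence follows from direct compactness.

\subsection{Passing to the limit}

The function $r_\veps$ is transported by $u_\veps$, so it is bounded in $L^\infty(\R_+;L^2\cap L^\infty)$; its limit is $r:=\s$. Then $\rho_\veps\geq1/2$, and $u_\veps$ is bounded in $L^\infty(\R_+;L^2)$. By Ladyzhenskaya's inequality, $S_\veps$ is bounded in $L^2_T(L^2)$. Since $\PP u_\veps^\perp=0$, we have
\begin{equation}\label{eq:projected}
\d_tr_\veps=-\div(r_\veps u_\veps)\,,\qquad\d_t\PP V_\veps=-\PP\bigl(\div S_\veps+r_\veps u_\veps^\perp\bigr)\,,
\end{equation}
and both right-hand sides are bounded in $L^2_T(H^{-1})$. By Ascoli's theorem, $r_\veps$ and $\PP V_\veps$ converge strongly in $L^\infty_T(H^{-1}_{\rm loc})$. In particular $r_\veps u_\veps\to ru$ in $\mc D'$.

The field $w_\veps:=\PP u_\veps$ is bounded in $L^2_T(H^1)$ and differs from $\PP V_\veps$ by $O(\veps)$ in $L^\infty_T(L^2)$. By interpolation, it converges strongly in $L^2_T(L^2_{\rm loc})$. Its limit is $\PP u$, which equals $u$ (on $\T^2$, use \eqref{eq:mean}). The remainder $k_\veps:=u_\veps-w_\veps$ is zero on $\R^2$; on $\T^2$ it depends only on $t$ and tends weakly to $0$. Hence
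$$
\div(u_\veps\otimes u_\veps)=\div(w_\veps\otimes u_\veps+k_\veps\otimes w_\veps)\longrightarrow\div(u\otimes u)\qquad\mbox{in }\mc D'\,.
$$
As $\rho_\veps\to1$ uniformly, the weak formulation of \eqref{eq:projected} converges to that of \eqref{eq:hom-lim}, initial data included.

\subsection{Uniqueness for the limit system}

Let $u_0\in H^1$, and let $(r,u)$ be a solution in the class of Theorem \ref{t:hom}. Then $u$ solves the two-dimensional Navier-Stokes equations with a force in $L^2_T(L^2)$. For $H^1$ data and such a force, the solution in $L^\infty_T(L^2)\cap L^2_T(H^1)$ is unique and belongs to $L^\infty_T(H^1)\cap L^2_T(H^2)$ (see \cite{Temam}). It follows that $u\cdot\nabla u+ru^\perp\in L^1_T(L^4)$. Duhamel's formula, the boundedness of $\PP$ on $L^4$ and the estimate $\|\nabla e^{\nu t\Delta}f\|_{L^\infty}\leq Ct^{-3/4}\|f\|_{L^4}$ then give $\nabla u\in L^1_T(L^\infty)$.

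Let $(\delta r,\delta u)=(r_1-r_2,u_1-u_2)$ be the difference of two solutions. We measure $\delta r$ in a space of negative index, as is done for the Boussinesq system in \cite{DP,LLT}. With $\theta:=(1-\Delta)^{-1}\delta r$, we find
\begin{align*}
\frac12\frac d{dt}\|\theta\|_{H^1}^2&=\int(\delta r\,u_1+r_2\,\delta u)\cdot\nabla\theta=\int\nabla u_1:(\nabla\theta\otimes\nabla\theta)+\int r_2\,\delta u\cdot\nabla\theta\,,\\
\frac12\frac d{dt}\|\delta u\|^2_{L^2}+\nu\|\nabla\delta u\|_{L^2}^2&=-\int(\delta u\cdot\nabla u_1)\cdot\delta u-\int\delta r\,u_1^\perp\cdot\delta u\,.
\end{align*}
The last integral is at most $C\|\theta\|_{H^1}\bigl(\|u_1\|_{W^{1,\infty}}\|\delta u\|_{L^2}+\|u_1\|_{L^\infty}\|\nabla\delta u\|_{L^2}\bigr)$ in absolute value. So $Y:=\|\theta\|_{H^1}^2+\|\delta u\|_{L^2}^2$ satisfies
$$
Y'\leq C\bigl(1+\|\nabla u_1\|_{L^\infty}+\|u_1\|^2_{L^\infty}\bigr)\,Y\,,\qquad Y(0)=0\,.
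$$
The coefficient is integrable on $[0,T]$, so $Y\equiv0$. Theorem \ref{t:hom} is proved.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The fully non-homogeneous case}\label{s:dens}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

To prove Theorem \ref{t:dens}, it remains to pass to the limit in \eqref{eq:slow}. Only the convective term needs attention.

\subsection{The convective term}

\begin{lemma}\label{l:identity}
Let $v\in H^1$ be divergence-free, and put $Q(v):=\frac12|v|^2\nabla\rho_0+\curl(\rho_0v)\,v^\perp$. Then
$$
\div(\rho_0v\otimes v)=\nabla\bigl(\tfrac12\rho_0|v|^2\bigr)+Q(v)\qquad\mbox{and}\qquad Q(v)\cdot\nabla^\perp\rho_0=\curl(\rho_0v)\,\div(\rho_0v)\,.
$$
Moreover, $\|Q(v)\|_{L^{4/3}}\leq C\|v\|_{H^1}^2$.
\end{lemma}

\begin{proof}
We have $v\cdot\nabla v=\frac12\nabla|v|^2+(\curl v)\,v^\perp$ and $\rho_0\curl v=\curl(\rho_0v)+v^\perp\cdot\nabla\rho_0$. Hence
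$$
\div(\rho_0v\otimes v)=\tfrac12\rho_0\nabla|v|^2+\curl(\rho_0v)\,v^\perp+(v^\perp\cdot\nabla\rho_0)\,v^\perp+(v\cdot\nabla\rho_0)\,v\,.
$$
The last two terms add up to $|v|^2\nabla\rho_0$, which gives the first identity. The second one holds because $v^\perp\cdot\nabla^\perp\rho_0=v\cdot\nabla\rho_0=\div(\rho_0v)$. The bound follows from H\"older's inequality and $H^1\subset L^4$.
\end{proof}

\begin{prop}\label{p:key}
For every $\chi\in\mc D(\Omega)$ and every $t\leq T$,
$$
\Bigl|\int_0^t\!\!\int_\Omega\chi\,\curl(\rho_0u_\veps)\,\div(\rho_0u_\veps)\,dx\,d\tau\Bigr|\leq C\,\veps^{1/9}\,\|\chi\|_{W^{1,\infty}}\,.
$$
\end{prop}

\begin{proof}
We may assume that $\|\chi\|_{W^{1,\infty}}\leq1$. Fix $\kappa:=\veps^{1/9}$ and set
$$
A:=\curl(\rho_0u_\veps)\,,\qquad B:=\div(\rho_0u_\veps)\,,\qquad a:=J_\kappa\curl V_\veps\,,\qquad b:=J_\kappa\div V_\veps\,.
$$
By \eqref{eq:waves}, we have $b=-\veps\,\d_ta-\veps J_\kappa\curl\div S_\veps$. By \eqref{ub}, we have $\|a\|_{L^\infty_T(L^2)}\leq C\kappa^{-1}$ and $\|J_\kappa\curl\div S_\veps\|_{L^1_T(L^2)}\leq C\kappa^{-2}$. In particular $a\in W^{1,1}([0,T];L^2)$, and
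\begin{equation}\label{est:square}
\Bigl|\int_0^t\!\!\int_\Omega\chi\,ab\Bigr|=\veps\,\Bigl|\,\frac12\Bigl[\int_\Omega\chi\,a^2\Bigr]_0^t+\int_0^t\!\!\int_\Omega\chi\,a\,J_\kappa\curl\div S_\veps\Bigr|\leq C\veps\kappa^{-3}\leq C\kappa\,.
\end{equation}

We now compare $ab$ with $AB$. The function $A$ is bounded in $L^2_T(L^2)$. Incompressibility makes $B=u_\veps\cdot\nabla\rho_0$ one derivative better: it is bounded in $L^2_T(H^1)$. By Lemma \ref{l:product},
$$
\|a-J_\kappa A\|_{L^2_T(L^2)}+\|b-J_\kappa B\|_{L^2_T(L^2)}\leq C\kappa^{-2}\,\|V_\veps-\rho_0u_\veps\|_{L^2_T(H^{-1})}\leq C\kappa\,.
$$
So $a$ is bounded in $L^2_T(L^2)$, and $\|A-a\|_{L^2_T(H^{-1})}+\|B-b\|_{L^2_T(L^2)}\leq C\kappa$. Therefore
$$
\Bigl|\int_0^t\!\!\int_\Omega\chi\,(AB-ab)\Bigr|\leq\|A-a\|_{L^2_T(H^{-1})}\|\chi B\|_{L^2_T(H^1)}+\|a\|_{L^2_T(L^2)}\|B-b\|_{L^2_T(L^2)}\leq C\kappa\,.
$$
Together with \eqref{est:square}, this is the claim.
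\end{proof}

\subsection{Passing to the limit}

Put $N_\veps(t):=\int_0^tQ(u_\veps)\,d\tau$. By Lemma \ref{l:identity} this family is bounded in $L^\infty_T(L^{4/3})$, so after a further extraction $N_\veps\wsto N$ in that space for all $T$. The same lemma and Proposition \ref{p:key} give $N\cdot\nabla^\perp\rho_0=0$ almost everywhere. Since $\nabla\rho_0\neq0$ almost everywhere, we conclude that
$$
N=-\g\,\nabla\rho_0\,,\qquad\mbox{where}\qquad\g:=-\frac{N\cdot\nabla\rho_0}{|\nabla\rho_0|^2}\,\cdotp
$$
This is the only place where the hypothesis $\mu(Z)=0$ enters.

By Lemma \ref{l:identity} again, equation \eqref{eq:slow} can be written as
$$
\curl V_\veps-\s_\veps=\curl m_{0,\veps}-r_{0,\veps}+\nu\Delta\!\int_0^t\!\curl u_\veps-\curl N_\veps-\curl\div\!\int_0^t(\rho_\veps-\rho_0)\,u_\veps\otimes u_\veps\,.
$$
The last term tends to $0$ in $\mc D'$, by Lemma \ref{l:product} and \eqref{ub}. All the other terms converge weakly, and we obtain, for almost every $t$,
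$$
\eta-\s=\curl m_0-r_0+\nu\Delta\int_0^t\omega\,d\tau+\curl(\g\nabla\rho_0)\,.
$$
Testing this against $-\d_t\phi$ gives \eqref{eq:weak-lim}. It only remains to check the complements (i) and (ii).

\subsection{Further properties of $\Gamma$ and $\s$}\label{ss:compl}

\paragraph*{Proof of (i).}
The function $\g$ is locally integrable on $\R_+\times(\Omega\setminus Z)$, which gives the first assertion. Assume \eqref{hyp:morse}, with $Z\neq\emptyset$. Let $d(x):=\operatorname{dist}(x,Z)$, and let $\pi(x)$ be a Borel choice of a point of $Z$ nearest to $x$. For $\vphi\in\mc C^1_c(\R_+\times\Omega)$, define
$$
\lan\widetilde\g,\vphi\ran:=\iint\g(t,x)\,\Bigl(\vphi(t,x)-\mathbf 1_{\{d(x)\leq1\}}\,\vphi\bigl(t,\pi(x)\bigr)\Bigr)\,dx\,dt\,.
$$
The integrand vanishes outside the $1$-neighbourhood of the support of $\vphi$. On that neighbourhood it is bounded by $C|\g|\min\{1,d\}\,\|\vphi\|_{\mc C^1}\leq C|N|\,\|\vphi\|_{\mc C^1}$. So $\widetilde\g$ is a distribution of order at most one on $\R_+\times\Omega$. It coincides with $\g$ on every $\vphi$ that vanishes on $\R_+\times Z$, in particular on $\vphi=\nabla\rho_0\cdot\nabla^\perp\d_t\phi$. Hence $\d_t\widetilde\g$ is the required extension of $\Gamma$.

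\paragraph*{Proof of (ii).}
In this paragraph, constants do not depend on $T$ unless stated otherwise. By \eqref{eq:mean}, the vector $c_\veps$ rotates uniformly, and $|c_\veps|$ is constant. So
$$
E:=\int\rho_\veps|u_\veps-c_\veps|^2=\int\rho_\veps|u_\veps|^2-M_\veps|c_\veps|^2
$$
satisfies $E'+2\nu\|\nabla u_\veps\|_{L^2}^2\leq0$, while $E\leq C\|\nabla u_\veps\|^2_{L^2}$ by \eqref{est:poincare}. It follows that
$$
\int_0^\infty e^{\lambda t}\,\|\nabla u_\veps\|_{L^2}^2\,dt\leq C
$$
for some $\lambda>0$ independent of $\veps$. Thus $u_\veps-c_\veps$ is bounded in $(L^1\cap L^2)(\R_+;H^1)$, and $S_\veps-\rho_\veps c_\veps\otimes c_\veps$ is bounded in $L^1(\R_+;L^2)$. By \eqref{eq:slow}, the family $\s_\veps-\curl\div\int_0^t\rho_\veps c_\veps\otimes c_\veps$ is bounded in $L^\infty(\R_+;H^{-2})$. Finally, \eqref{ub:sigma} and \eqref{eq:mean} show that, for each fixed $T$,
$$
\int_0^t\rho_\veps\,c_\veps\otimes c_\veps\,d\tau=\frac t2\,|c_\veps|^2\rho_0\,{\rm Id}+O(\veps)\qquad\mbox{in }L^\infty_T(H^{-2})\,.
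$$
Since $\curl\div(\rho_0\,{\rm Id})=0$, letting $\veps\to0$ gives $\s\in L^\infty(\R_+;H^{-2})$. The proof of Theorem \ref{t:dens} is complete.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{Appendix -- The multiplier near flat critical points}\label{app}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We justify Remark \ref{r:Gamma}. The limit is identified by a standard relative energy computation, in which the Coriolis term has a favourable sign by Arnold's energy-Casimir argument \cite{Arnold}.

\begin{prop}\label{p:example}
There exist a smooth positive $\rho_0$ on $\T^2$ with $\mu(Z)=0$, and smooth data independent of $\veps$, with the following property. For any family of weak solutions, any limit point $(\s,u)$ and any non-empty open interval $I\subset\,]0,+\infty[$, no $\Gamma\in\mc D'(I\times\T^2)$ satisfies the equation in \eqref{eq:dens-lim} on $I\times\T^2$.
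\end{prop}

\begin{proof}
\emph{Step 1: the data.} Let $g(0)=0$ and $g'(s)=\lambda\bigl(2+\operatorname{sgn}(s)\,e^{-1/s^2}\bigr)$, with $\lambda>0$. The solutions of $\Phi''+g(\Phi)=0$ are periodic. By scaling, we can choose $\lambda$ so that there is a $2\pi$-periodic solution with $\Phi(0)=0$ and $\Phi'(0)\neq0$. Put $v:=\Phi'$, $\alpha:=\nu/12$, and
$$
y:=x_2+\sin x_1\,,\qquad X:=\nabla^\perp y=(-1,\cos x_1)\,,\qquad\rho_0:=4+19\,g'\bigl(\Phi(y)\bigr)\,,
$$
$$
\Psi:=e^{-\alpha t}\,\Phi(y)\,,\qquad U:=\nabla^\perp\Psi=e^{-\alpha t}\,v(y)\,X\,.
$$
The critical set $Z=\{\Phi(y)\,\Phi'(y)=0\}$ is a finite union of curves, and all derivatives of $\nabla\rho_0$ vanish at $x=0$. We take $\rho_{0,\veps}=\rho_0$ and $m_{0,\veps}=\rho_0U(0)$.

\medbreak
\emph{Step 2: the residual.} Let $R:=\rho_0(\d_tU+U\cdot\nabla U)-\nu\Delta U$. We claim that $\int R\cdot w=0$ for all $w\in H^1$ with $\div w=\div(\rho_0w)=0$. Such a field is parallel to $X$. In the area-preserving coordinates $(x_1,y)$ one has $X\cdot\nabla=-\d_{x_1}$, so $\div w=0$ forces $w=f(y)X$. Now
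$$
X\cdot\nabla X=(0,\sin x_1)\,,\qquad X\cdot\Delta(vX)=v''|X|^4-v\cos^2x_1-v'\sin x_1\,(1+3\cos^2x_1)\,.
$$
The means in $x_1$ of $|X|^2$ and $|X|^4$ are $3/2$ and $19/8$. So the mean of $R\cdot X$ in $x_1$, at fixed $y$, equals
$$
-\frac\nu8\,e^{-\alpha t}\,\bigl(\rho_0v+19v''-4v\bigr)\,.
$$
This is zero because $v''=-g'(\Phi)\,v$, and the claim follows.

\medbreak
\emph{Step 3: strong convergence.} Since $g'$ is strictly increasing, $\Phi(y)=G'(\rho_0)$ for a convex function $G$ on the range of $\rho_0$. By equimeasurability,
$$
0=\int\bigl(G(\rho_\veps)-G(\rho_0)\bigr)\geq\veps\int\s_\veps\,\Phi(y)\,.
$$
The mass equation tested against $\Psi$ then gives
$$
\frac1\veps\int_0^t\!\!\int V_\veps^\perp\cdot U=\frac1\veps\int_0^t\!\!\int V_\veps\cdot\nabla\Psi=\int\s_\veps\Psi(t)+\alpha\int_0^t\!\!\int\s_\veps\Psi\leq0\,.
$$
Consequently, the momentum equation tested against $U$ yields
$$
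\int V_\veps\cdot U(t)\geq\int\rho_0|U(0)|^2+\int_0^t\!\!\int\bigl(V_\veps\cdot\d_tU+S_\veps:\nabla U\bigr)\,.
$$
We combine this with \eqref{est:energy} and with the mass equation tested against $|U|^2/2$. For almost every $t\leq T$ we get
\begin{align*}
\frac12\int\rho_\veps|u_\veps-U|^2(t)&\leq\int_0^t\!\!\int\bigl(\rho_\veps(\d_tU+u_\veps\cdot\nabla U)-\nu\Delta U\bigr)\cdot(U-u_\veps)\\
&\leq\int_0^t\!\!\int R\cdot(U-u_\veps)+C\veps^{1/3}+C\int_0^t\!\!\int\rho_\veps|u_\veps-U|^2\,,
\end{align*}
where Lemma \ref{l:product} was used in the second line. Both $U$ and the weak limit $u$ satisfy the constraints of Step 2. So the term containing $R$ is bounded and tends to $0$ for each $t$. By Gronwall's lemma, $u_\veps\to U$ in $L^2_T(L^2)$.

\medbreak
\emph{Step 4: conclusion.} Passing to the limit in \eqref{eq:slow}, we find $\d_t(\eta-\s)-\nu\Delta\omega+F=0$, where
$$
F:=\curl\div(\rho_0U\otimes U)=e^{-2\alpha t}\,\d_1\bigl(\rho_0\,v(y)^2\sin x_1\bigr)\,.
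$$
This function is smooth, and $F(t,0)>0$. Suppose that $F=\curl(\rho_0\nabla\Gamma)$ with $\Gamma\in\mc D'(I\times\T^2)$. Test against $\phi_\delta=\phi_1(t)\,\phi_2(x/\delta)$, where $\phi_1\in\mc D(I)$ and $\phi_2\in\mc D(\R^2)$ are non-negative and non-zero. For small $\delta$ and some $c>0$, we obtain
$$
c\,\delta^2\leq\iint F\phi_\delta=\lan\Gamma,\nabla\rho_0\cdot\nabla^\perp\phi_\delta\ran\,.
$$
But $\Gamma$ has finite order on compact sets, and $\nabla\rho_0$ vanishes to infinite order at $0$. The right-hand side is therefore $O(\delta^n)$ for every $n$, which is a contradiction.
\end{proof}

\end{document}
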